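\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amssymb,latexsym}

\newtheorem{prop}{Proposition}[section]
\newtheorem{theo}[prop]{Theorem}
\newtheorem{rem}[prop]{Remark}
\newtheorem{lem}[prop]{Lemma}

\newenvironment{proof}
 {\begin{trivlist} \item[\hskip \labelsep {\bf Proof}\hspace*{3 mm}]}
 {\hfill$\Box$\end{trivlist}}

\begin{document}
\title{On the classification of submersions\\ on the cuspidal edge}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of Oset Sinha and Tari's classification of the submersions that model the generic orthogonal projections of a cuspidal edge. Their proof runs through the jet spaces and settles the last singularity, Type 7, by computer. Ours uses one lemma on weighted homogeneous germs, and for Type 7 comes down to two $3\times 3$ determinants. It also gives explicit conditions on the moduli and shows that there are four of them rather than five. Their classification of the models of height functions follows from the same lemma.
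\end{abstract}

\renewcommand{\thefootnote}{\fnsymbol{footnote}}
\footnote[0]{2020 Mathematics Subject Classification 57R45, 58K40, 53A05.}

\section{Introduction}\label{sec:intro}

Let $X\subset\mathbb R^3$ be the image of $(x,y)\mapsto(x,y^2,y^3)$. A {\it cuspidal edge} is a germ of a surface $M$ that is carried to $X$ by a diffeomorphism of $\mathbb R^3$. It is the commonest singularity of wave fronts and caustics, and its differential geometry has been much studied; see for instance \cite{fukui, martinssaji, suy}.

Oset Sinha and Tari \cite{ost} described the contact of $M$ with planes and lines. As in the work of Bruce and West \cite{brucewest} on the cross-cap, they straighten $M$ to $X$. Height functions and orthogonal projections then become submersions $\mathbb R^3,0\to\mathbb R^p,0$, with $p=1$ and $p=2$, to be classified by changes of coordinates that respect $X$. Their main result is the classification for $p=2$ (\cite[Theorem 4.4]{ost}), from which they derive the bifurcations of the apparent contour of $M$. The case $p=1$ is \cite[Theorem 3.6]{ost}. For related work on other singular surfaces, see \cite{barajaskabata, francisco, osetsaji}.

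The proof in \cite{ost}, which is the only one we know of, combines complete transversals \cite{bkd}, Mather's Lemma and the determinacy estimates of \cite{bdw}. For the Type 7 singularity, the higher transversals and the determinacy are obtained from Kirk's computer package \cite{kirk}.

In this paper we prove both classifications by hand. We give weights to the variables so that the germ has a homogeneous initial part, and remove the terms of higher weight with a single lemma (\S\ref{sec:prel}). This deals at once with functions (\S\ref{sec:functions}), and nearly as quickly with six of the seven types of projections (\S\ref{sec:projections}). For Type 7, we show that in each positive weight a perturbation is determined, up to changes of coordinates in the source, by three numbers, one for each branch of the contour generator. Multiplication by a monomial in the target coordinates only rescales these numbers. One determinant in weight 1 therefore takes care of all the weights $\ge3$, and a second determinant takes care of weight 2.

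The general ideas involved are not new. Reduction to normal form by weights, including the use of symmetries of the initial part on the next term, is due to Arnold \cite{arnold74, arnold75}, and weighted filtrations for map-germs appear in \cite{bkd}. Multiples of the Euler vector field and the form $2U\,dV-3V\,dU$ are familiar from the moduli problem for plane curves (\cite{zariski, bgm}; see \cite{hernandes} for recent work on curves with several branches). Reading a deformation of a map on its discriminant is also standard (see \cite{damonmond}). What we add is the way these ideas are combined on the cuspidal edge. No result of \cite{ost} is used. The only theorems we quote are the Malgrange preparation theorem and Damon's general determinacy and versality theorems.

\section{Preliminaries}\label{sec:prel}

The equivalence relations and the meaning of codimension are fixed in \S\ref{ssec:model}, and the lemma on which the proofs rest is in \S\ref{ssec:tools}.

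\subsection{The model cuspidal edge}\label{ssec:model}

We write $\mathcal E_n$ for the ring of smooth function germs at $0\in\mathbb R^n$, $\mathcal M_n$ for its maximal ideal, and $\mathcal E(n,p)=(\mathcal E_n)^p$. In coordinates $(u,v,w)$, the surface $X$ is the zero set of $h=v^3-w^2$. The group $\mathcal R(X)$ consists of the germs of diffeomorphisms of $\mathbb R^3,0$ that take $X$ to itself. It contains every change of the coordinate $u$ that leaves $v$ and $w$ alone, and the {\it rescalings} $(u,v,w)\mapsto(su,t^2v,t^3w)$, $st\ne0$. For germs $g:\mathbb R^3,0\to\mathbb R^p,0$, {\it equivalence} refers to $\mathcal R(X)$ when $p=1$. When $p=2$ it refers to $_X\mathcal A=\mathcal R(X)\times\mathcal L$, so diffeomorphisms of the target are allowed too.

The module $\Theta(X)$ of vector fields $\xi$ with $\xi h\in\langle h\rangle$ is generated by
$$
\xi_1=\partial_u,\qquad \xi_2=2v\partial_v+3w\partial_w,\qquad \xi_3=2w\partial_v+3v^2\partial_w .
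$$
Indeed, $\xi_2h=6h$, so after subtracting multiples of $\xi_1$ and $\xi_2$ we have $\xi=\beta\partial_v+\gamma\partial_w$ with $3v^2\beta=2w\gamma$. Then $w$ divides $\beta$, and $\xi$ is a multiple of $\xi_3$.

The extended tangent space of $g$ is
$$
T(g)=\Theta(X){\cdot}g\quad(p=1),\qquad
T(g)=\Theta(X){\cdot}g+\{\eta\circ g:\eta\in\mathcal E(2,2)\}\quad(p=2).
$$
The {\it codimension} of $g$ is the dimension of $N(g)=\mathcal E(3,p)/(T(g)+\mathbb R^p)$, where $\mathbb R^p$ stands for the constant germs. In \cite{ost} it is called the $\mathcal R(X)$-codimension for $p=1$ and the $_X\mathcal A_e$-codimension for $p=2$. Both groups are geometric subgroups in the sense of Damon, so the following holds. (For $p=1$, versal means $\mathcal R^+(X)$-versal.)

\begin{theo}\label{theo:damon}{\rm (\cite{damon})}
A germ $g$ of finite codimension is finitely determined: for some $r$, it is equivalent to every germ with the same $r$-jet. A deformation of $g$ is versal if and only if its derivatives with respect to the parameters, at the origin of the parameter space, span $N(g)$.
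\end{theo}

For a family $g_\lambda$ with moduli $\lambda$, the {\it codimension of the stratum} is the dimension of $N(g_\lambda)$ modulo the germs $\partial g_\lambda/\partial\lambda_i$. As in \cite{ost}, exceptional values of the moduli are left out of the stratum; they form strata of higher codimension. When we give a versal deformation of a germ with moduli, it is understood that the moduli vary as well.

Call a set of germs {\it negligible} if their 5-jets lie in a semialgebraic subset of codimension $\ge4$ of the space $J^5(3,p)$ of jets without constant term. To prove that a list contains all the submersions of codimension $\le2$ (of the stratum), it is enough to show that those not equivalent to a germ in the list form a negligible set. For suppose that a germ or a family lies in that set. Then so do its orbits, and hence the germs $\xi g$ and $\eta\circ g$ with $\xi(0)=0$ and $\eta(0)=0$, together with the $\partial g_\lambda/\partial\lambda_i$, span a subspace of codimension $\ge4$ in $J^5(3,p)$. Passing to $T(g)+\mathbb R^p$ adds only $\xi_1g$ and the constants, so the codimension (of the stratum) is at least 3.

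\subsection{Classification tools}\label{ssec:tools}

Give $u,v,w$ positive integer weights, those of $v$ and $w$ being in the ratio $2:3$. From now on, homogeneous means weighted homogeneous. Let $g_0$ be a submersion whose components are homogeneous of weights $d_1,\ldots,d_p$, and give these weights to the target coordinates. A {\it monomial} of $\mathcal E(3,p)$ has a monomial $q$ in its $i$th component and zeros elsewhere, and its weight is ${\rm wt}(q)-d_i$. Similarly, a vector field $q\partial_z$ in the source or target has weight ${\rm wt}(q)-{\rm wt}(z)$. Thus $g_0$ has weight $0$ and the $\xi_i$ are homogeneous. The symbol $O_k$ denotes any germ whose Taylor series has only terms of weight $\ge k$.

Let $E=\sum{\rm wt}(z)z\partial_z\in\Theta(X)$ be the Euler field of the source and $E'$ that of the target. If $\rho\in\mathcal E(3,p)$ is homogeneous of weight $k$, then
\begin{equation}\label{eq:euler}
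E\rho-E'\circ\rho=k\rho .
\end{equation}
Likewise, rescaling every source and target coordinate $z$ by $t^{{\rm wt}(z)}$, $t\neq0$, multiplies the terms of weight $k$ of a germ by $t^k$.

Consider a germ
$$
g=g_0+\delta+O_{m+1},
$$
where either $m=0$ and $\delta=0$, or $p=2$ and $\delta$ is homogeneous of weight $m>0$. When $p=2$, assume that the curve $g_0^{-1}(0)$ is not contained in $X$. Put $L=T(g_0)$ if $m=0$, and
$$
L=T(g_0)+\{(\varphi\circ g_0)\,\delta:\varphi\in\mathcal M_2\}\quad\mbox{if } m>0.
$$

\begin{lem}\label{lem:main}
{\rm (a)} If $\rho\in L$ is homogeneous of weight $k$, then $T(g)$ contains a germ $\rho+O_{k+1}$. If moreover $k>m$, then $g$ is equivalent to a germ $g+\rho+O_{k+1}$.

{\rm (b)} Let $B$ be a finite set of monomials such that $L+\mathbb R.B$ contains all monomials, and let $B_k$ be the set of elements of $B$ of weight $\ge k$. Then every germ $O_k$ lies in $T(g)+\mathbb R.B_k$; in particular $B$ spans $N(g)$. For each $k>m$, the germ $g$ is equivalent to the sum of its terms of weight $<k$ and an element of $\mathbb R.B_k$.
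\end{lem}

\begin{proof}
(a) Taking homogeneous parts, we can write
$$
\rho=\xi g_0-\eta\circ g_0+m(\varphi\circ g_0)\delta,
$$
with $\xi\in\Theta(X)$ and $\eta$ of weight $k$, and $\varphi$ of weight $k-m$. (Take $\varphi=0$ if $m=0$, and $\eta=0$ if $p=1$.) Set $\xi'=\xi+(\varphi\circ g)E$ and $\eta'=\eta+\varphi E'$. By \eqref{eq:euler} we have $Eg-E'\circ g=m\delta+O_{m+1}$, so
$$
\xi'g-\eta'\circ g=\rho+O_{k+1}.
$$
This is the first assertion. If $k>m$, then $\xi'$ and $\eta'$ are $O_1$. Their flows $\Phi_t\in\mathcal R(X)$ and $\Psi_t$ fix the origin and change each coordinate by terms of higher weight only. Hence
$$
\frac{d}{dt}(\Psi_{-t}\circ g\circ\Phi_t)
=\big((d\Psi_{-t}\circ g)\cdot(\xi'g-\eta'\circ g)\big)\circ\Phi_t=\rho+O_{k+1},
$$
and we integrate from $0$ to $1$.

(b) Apply the first assertion of (a) in successive weights. We find that, for all $k$ and $l$,
\begin{equation}\label{eq:formal}
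\mbox{every germ $O_k$ lies in } T(g)+\mathbb R.B_k+\mathcal M_3^l.\mathcal E(3,p).
\end{equation}
To remove the last summand, consider $Q=\mathcal E(3,p)/T(g)$ as a module over $\mathcal E_3$ if $p=1$, and over $\mathcal E_2$, via $g$, if $p=2$. Let $\mathfrak m$ be the maximal ideal of that ring. We claim that $Q$ is finitely generated and that each $\mathfrak m^jQ$ contains the image of some $\mathcal M_3^l.\mathcal E(3,p)$. This is clear for $p=1$. For $p=2$, we have $h.\mathcal E(3,2)\subset T(g)$, because $g$ is a submersion and all vector fields divisible by $h$ are in $\Theta(X)$. The ideal $\langle h,g_0\rangle$ has finite codimension by hypothesis. So has $\langle h,g\rangle$, by Nakayama's Lemma, as its generators have the same lowest weight parts. The claim follows, finite generation being given by the preparation theorem.

Now \eqref{eq:formal} gives $\dim Q/\mathfrak m^jQ\le|B|$ for all $j$. Therefore $\mathfrak m^jQ=\mathfrak m^{j+1}Q$ for some $j$, and $\mathfrak m^jQ=0$ by Nakayama's Lemma. Thus $T(g)$ contains some $\mathcal M_3^l.\mathcal E(3,p)$, and the first statement follows from \eqref{eq:formal}.

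In particular, $g$ is finitely determined by Theorem \ref{theo:damon}. Use (a) to bring its terms of weights $k,k+1,\ldots$ into $\mathbb R.B_k$, one weight at a time. After finitely many steps the remainder can be discarded.
\end{proof}

\begin{rem}\label{rem:count}{\rm
Suppose that (a) is used to bring the terms of weight $k$ into the span of a set $B$ of monomials. We can choose $\xi,\eta,\varphi$ to depend linearly on the coefficients of the terms of weight $k$ outside $B$, and semialgebraically on $g_0$ and $\delta$ (by Cramer's rule). After several such steps, the coefficient of an element of $B$ is its original coefficient plus a semialgebraic function of the coefficients of lower weight and of those of the same weight outside $B$. This substitution is triangular, so the vanishing of $j$ of the new coefficients is a condition of codimension $j$ on the original germ. The preliminary changes of coordinates made below do not affect such counts: once the coefficients that they normalise are fixed, they act invertibly on the others.
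}\end{rem}

\section{Functions on a cuspidal edge}\label{sec:functions}

For functions the initial part is already the normal form.

\begin{theo}\label{theo:functions}{\rm (\cite[Theorem 3.6]{ost})}
Outside a negligible set, every submersion $\mathbb R^3,0\to\mathbb R,0$ is $\mathcal R(X)$-equivalent to a germ in {\rm Table \ref{tab:functions}}. In particular, this holds for the submersions of codimension $\le2$ (of the stratum). The codimensions and versal deformations are as shown.
\end{theo}

\begin{table}[ht]
\caption{Submersions to the line of codimension $\le 2$.}\label{tab:functions}
\begin{center}
\begin{tabular}{lcl}
\hline
Normal form & Codimension & Versal deformation\\
\hline
$u$ & $0$ & $u$\\
$\pm v\pm u^2$ & $0$ & $\pm v\pm u^2$\\
$\pm v+u^3$ & $1$ & $\pm v+u^3+a_1u$\\
$\pm v\pm u^4$ & $2$ & $\pm v\pm u^4+a_2u^2+a_1u$\\
$w\pm u^2$ & $1$ & $w\pm u^2+a_1v$\\
$w+uv+au^3$, $a\ne0,-\frac4{27}$ & $2^{(*)}$ & $w+uv+au^3+a_2u^2+a_1u$\\
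\hline
\end{tabular}\\[1mm]
{\footnotesize $(*)$: codimension of the stratum, with modulus $a$.}
\end{center}
\end{table}

\begin{proof}
If $g_u(0)\ne0$, we take $g$ as the new coordinate $u$. Suppose that $g_u(0)=0$. In each of the following cases, $g=g_0+O_1$ after a rescaling, and $B$ is a monomial basis of $\mathcal E_3/T(g_0)$.

\smallskip
$\bullet$ $g_v(0)\ne0$ and $g(u,0,0)$ has order $k=2,3$ or $4$. With weights $(2,2k,3k)$ we have $g_0=\pm v\pm u^k$, where the second sign can be made $+$ if $k=3$. Then $T(g_0)=\langle u^{k-1},v,w\rangle$ and $B=\{1,\ldots,u^{k-2}\}$.

\smallskip
$\bullet$ $g_v(0)=0$ and $g_{uu}(0)\ne0$. With weights $(3,4,6)$ we have $g_0=w\pm u^2$. Then $T(g_0)=\langle u,w,v^2\rangle$ and $B=\{1,v\}$.

\smallskip
$\bullet$ $g_v(0)=g_{uu}(0)=0$ and $g_{uv}(0)\ne0$. With weights $(1,2,3)$ we have $g_0=w+uv+au^3$. Then $T(g_0)=\langle v+3au^2,\,w-2au^3,\,a(27a+4)u^4\rangle$, and $B=\{1,u,u^2,u^3\}$ provided that $a(27a+4)\ne0$.

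\smallskip
In all cases $B_1$ is empty, so $g$ is equivalent to $g_0$ by Lemma \ref{lem:main}(b). The set $B\setminus\{1\}$ is a basis of $N(g_0)$, which gives the last two columns of the table. The submersions not covered satisfy four independent conditions, so they form a negligible set.
\end{proof}

Both signs in $w\pm u^2$ are needed, as the restriction to the $u$-axis shows. Both occur in the proof in \cite{ost}, although only one is printed in the table there.

\section{Orthogonal projections of a cuspidal edge}\label{sec:projections}

We first define the polynomial that gives the conditions on the moduli. For $a,b\in\mathbb R$, put
$$
U=v+au^2,\qquad V=w+uv+bu^3.
$$
Let $s_1,s_2,s_3$ be the complex roots of $s(s^2-3as+3b-2a)$, and let $p_i=(1,s_i^2,s_i^3)\in\mathbb C^3$. Write $[q_1,q_2,q_3]=\det(q_j(p_i))$ and set
$$
\Delta(a,b)=a\,\big(a^3+(a-b)^2\big)\,[U^3,V^2,U]\,[U^2V,V,U]\,\prod_{i=1}^3U(p_i)V(p_i).
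$$
This is symmetric in the $s_i$, so it is a real polynomial in $a$ and $b$. It is not identically zero. Indeed, for $(a,b)=(1,\frac43)$ the roots are $0,1,2$, the values of $U$ are $1,2,5$, those of $\frac32V$ are $2,5,20$, and the two determinants are $\frac49$ times
$$
\begin{vmatrix}1&4&1\\8&25&2\\125&400&5\end{vmatrix}=240
\qquad\mbox{and}\qquad
\begin{vmatrix}2&2&1\\20&5&2\\500&20&5\end{vmatrix}=-330.
$$

\begin{theo}\label{theo:projections}
{\rm (i) (\cite[Theorem 4.4]{ost})} Outside a negligible set, every submersion $\mathbb R^3,0\to\mathbb R^2,0$ is $_X\mathcal A$-equivalent to a germ in {\rm Table \ref{tab:projections}}. In particular, this holds for the submersions of $_X\mathcal A_e$-codimension $\le2$ (of the stratum). The germs in the table are finitely determined, and their codimensions and versal deformations are as shown.

{\rm (ii)} The equivalence class of $g_7$ does not depend on $e$. The germ $g_7$ is $5$-determined and has codimension $6$, and $a,b,c,d$ are independent moduli.
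\end{theo}

\begin{table}[ht]
\caption{Submersions to the plane of codimension $\le 2$.}\label{tab:projections}
\begin{center}
{\footnotesize
\begin{tabular}{llcl}
\hline
Name & Normal form & Codim. & Versal deformation\\
\hline
Type 1 & $(u,v)$ & $0$ & $(u,v)$\\
Type 2 & $(u,w+uv)$ & $0$ & $(u,w+uv)$\\
Type 3 & $(u,w+u^2v)$ & $1$ & $(u,w+u^2v+a_1v)$\\
Type 4 & $(u,w+u^3v)$ & $2$ & $(u,w+u^3v+a_2uv+a_1v)$\\
Type 5 & $(v+u^3,w+u^2)$ & $1$ & $(v+u^3+a_1u,w+u^2)$\\
Type 6 & $(v+u^5,w+u^2)$ & $2$ & $(v+u^5+a_2u^3+a_1u,w+u^2)$\\
Type 7 & $g_7=(v+au^2\pm u^4,\,w+uv+bu^3+P)$, & $2^{(*)}$ & $g_7+(0,a_1u+a_2u^2)$\\
 & $P=cu^4+du^5+eu^6$, \ $c\,\Delta(a,b)\ne0$ & & \\
\hline
\end{tabular}\\[1mm]
$(*)$: codimension of the stratum.}
\end{center}
\end{table}

\begin{proof}
There are three cases. Finite determinacy will follow from the codimensions, by Theorem \ref{theo:damon}.

\medskip
$\bullet$ {\it The case $g_u(0)\ne0$: Types 1 to 4.}

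We take one component of $g$ as the coordinate $u$, and subtract a function of it from the other, to get
$$
g=(u,\ \alpha(u)v+\beta w+r),\qquad \beta\in\mathbb R,\quad r\in\langle uw,v^2,vw,w^2\rangle .
$$
The germs with $j^3\alpha(0)=0$ form a negligible set, so let $\alpha$ have order $k\le3$.

If $k=0$, we use weights $(1,2,3)$ and rescale the target so that $g_0=(u,v)$. The germs $\xi_ig_0$ are $(1,0)$, $(0,2v)$, $(0,2w)$, and the target supplies the $(0,u^j)$. Lemma \ref{lem:main}(b) applies with $B$ empty, and we get Type 1.

If $k\ge1$, then $\beta\ne0$. We use weights $(1,2k,3k)$ and rescale source and target so that $g_0=(u,w+u^kv)$. Modulo the multiples of
$$
\xi_1g_0=(1,ku^{k-1}v),\quad \xi_2g_0=(0,3w+2u^kv),\quad \xi_3g_0=(0,3v^2+2u^kw),
$$
every monomial is a combination of the $(0,u^j)$ and $(0,u^jv)$. The target supplies $(0,u^j)$ and $(u^j,0)$, and hence $(0,u^{j+k-1}v)$. So we can take $B=\{(0,u^jv):0\le j\le k-2\}$. Its elements have negative weight, so $g$ is equivalent to $g_0$. They form a basis of $N(g_0)$, because none of them occurs in the Taylor series of an element of $T(g_0)$. This gives Types 2, 3 and 4.

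\medskip
If $g_u(0)=0$, which is a condition of codimension 2, a linear change in the target gives $j^1g=(v,w)$. Let $\lambda$ be the coefficient of $(0,u^2)$ in $g$.

\medskip
$\bullet$ {\it The case $j^1g=(v,w)$, $\lambda\ne0$: Types 5 and 6.}

We use weights $(3,4,6)$ and rescale so that $g_0=(v,w+u^2)$. The curve $g_0^{-1}(0)$ is not in $X$, and
$$
\xi_1g_0=(0,2u),\quad \xi_2g_0=(2v,3w),\quad \xi_3g_0=(2w,3v^2).
$$
For any function $q$, the difference $q-q(0,v,w+u^2)$ is divisible by $u$, so $(0,q)\in T(g_0)$. It follows that $T(g_0)$ contains $(vq,0)$ and $(wq,0)$. As it contains $((w+u^2)^j,0)$, it also contains $(u^{2j},0)$. The only monomials left are the $(u^{2j+1},0)$, of weight $6j-1$. By Lemma \ref{lem:main}(a), with $m=0$, we may assume that
$$
g=g_0+(\alpha u^3+\beta u^5,0)+O_{12}.
$$
The germs with $\alpha=\beta=0$ form a negligible set, by Remark \ref{rem:count}. For the others, $g=g_0+\delta+O_{m+1}$, where $k=1$ or $2$, $m=6k-1$, and $\delta$ is a non-zero multiple of $(u^{2k+1},0)$. Since $m$ is odd, we can rescale so that $\delta=(u^{2k+1},0)$.

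For $j\ge1$, the germ $(w+u^2)^j\delta\in L$ is congruent to $(u^{2k+1+2j},0)$ modulo $T(g_0)$. So Lemma \ref{lem:main}(b) applies with $B=\{(u,0),(u^3,0),\ldots,\delta\}$, and we may take $g=g_0+\delta$. By \eqref{eq:euler} we have $\delta\in T(g)$, so $(u,0),\ldots,(u^{2k-1},0)$ span $N(g)$. They are independent, because the first component of an element of $T(g)$ restricts on the $u$-axis to a germ of the form $u^{2k}\psi(u)+\eta_1(u^{2k+1},u^2)$. This gives Types 5 and 6.

\medskip
$\bullet$ {\it The case $j^1g=(v,w)$, $\lambda=0$: Type 7.}

This case has codimension 3 in the jet space, so any further condition defines a negligible set. We may thus assume that the coefficient of $(0,uv)$ is not zero, and rescale it to 1. With weights $(1,2,3)$ we then have $g_0=(U,V)$, and we may assume that $\Delta(a,b)\ne0$. On the curve $g_0^{-1}(0)$ we have $h=-(a^3+(a-b)^2)u^6$, so this curve is not in $X$. For a polynomial germ $\rho=(\rho_1,\rho_2)$, put
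$$
\omega(\rho)=\big((2U\rho_2-3V\rho_1)(p_i)\big)_{i=1,2,3}\in\mathbb C^3 .
$$

\noindent{\it Claim. If three homogeneous germs of weight $k\ge1$ have linearly independent images under $\omega$, then they span the homogeneous germs of weight $k$ modulo $\Theta(X){\cdot}g_0$.}

\smallskip
It is enough to show that this quotient has dimension $\le3$ and that $\omega$ is well defined on it. We have
$$
\xi_1g_0=(2au,\,v+3bu^2),\quad \xi_2g_0=(2v,\,3w+2uv),\quad \xi_3g_0=(2w,\,3v^2+2uw).
$$
As $a\ne0$, every homogeneous germ of weight $k$ is congruent to one of the form $(0,q)$. Applied to $g_0$, the fields $v\xi_1-au\xi_2$, $w\xi_1-au\xi_3$ and $w\xi_2-v\xi_3$ give germs with first component zero. Their second components are, modulo $u$, equal to $v^2$, $vw$ and $3(w^2-v^3)$, and these generate $\langle v,w\rangle^2$. By induction on the weight, $q$ can therefore be reduced to a combination of $u^{k+3}$, $u^{k+1}v$ and $u^kw$. This bounds the dimension.

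At a point $(1,s^2,s^3)$, the vectors $\xi_jg_0$ are
$$
(2a,\,s^2+3b),\qquad s^2(2,\,3s+2),\qquad s^3(2,\,3s+2).
$$
When $s(s^2-3as+3b-2a)=0$, they span a line. This line contains the value of $(u\xi_1+\xi_2)g_0=(2U,3V)$. Hence $\omega$ vanishes on all polynomial combinations of the $\xi_jg_0$, and the claim is proved.

\smallskip
{\it Weight $1$.} The images of $(0,U^2)$, $(V,0)$, $(0,u^4)$ under $\omega$ are the vectors of values of $2U^3$, $-3V^2$, $2U$ at the $p_i$. They are independent since $\Delta\ne0$. The first two germs are in $T(g_0)$, so by Lemma \ref{lem:main}(a) we may assume that $g=g_0+\delta+O_2$ with $\delta=(0,cu^4)$. By Remark \ref{rem:count} we may also assume that $c\ne0$. From now on $m=1$.

\smallskip
{\it Weight $2$.} The images of $(0,UV)\in T(g_0)$, $(u^4,0)$, $(0,u^5)$ are the vectors of values of $2U^2V$, $-3V$, $2U$. These too are independent since $\Delta\ne0$.

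\smallskip
{\it Weights $k\ge3$.} Write $k-1=2i+3j$ with $i,j\ge0$, and multiply $(0,U^2)$, $(V,0)$ and $\delta$ by $U^iV^j$. The three products have weight $k$ and lie in $L$. Their images under $\omega$ are still independent, because $U^iV^j$ does not vanish at $p_1,p_2,p_3$. So $L$ contains all the monomials of weight $\ge3$.

\smallskip
{\it Weights $k\le0$.} The homogeneous germs of these weights are spanned by the constants and $(0,U)$, $(U,0)$, $(0,V)$, $\xi_1g_0$, $u\xi_1g_0$, all of which are in $T(g_0)$, together with $(0,u)$, $(0,u^2)$, $(u^2,0)$, $(0,u^3)$.

\smallskip
Lemma \ref{lem:main}(b) now applies with
$$
B=\{(0,u),\ (0,u^2),\ (u^2,0),\ (0,u^3),\ (0,u^4),\ (0,u^5),\ (u^4,0)\},
$$
and shows that $g$ is equivalent to $(U+\mu u^4,\,V+cu^4+du^5)$ for some $\mu$ and $d$. By Remark \ref{rem:count} we may assume that $\mu\ne0$, and we rescale to get $\mu=\pm1$. This is $g_7$ with $e=0$.

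Consider now $g_7$ with $e$ arbitrary. Since $B_3$ is empty, Lemma \ref{lem:main}(b) shows that terms $O_3$ do not affect the equivalence class and belong to $T(g_7)$. They include $(0,eu^6)$ and all germs with zero 5-jet. By \eqref{eq:euler}, $T(g_7)$ therefore contains $(\pm2u^4,\,cu^4+2du^5)$, so the first six elements of $B$ span $N(g_7)$. They are $(0,u)$, $(0,u^2)$ and the derivatives of $g_7$ with respect to $a,b,c,d$.

To see that they are independent, we count dimensions modulo $O_3$. There are $1,1,2,3,4,5$ monomials in $u,v,w$ of weights $0,\ldots,5$, so $\mathcal E(3,2)$ has $11+16=27$ monomials of weight $\le2$. Only vector fields of weight $\le2$ contribute to $T(g_7)$ modulo $O_3$. These are spanned by $7+4+2$ monomial multiples of $\xi_1,\xi_2,\xi_3$ and by $4+5$ monomial fields in the target. The resulting 22 germs satisfy a relation: if $\xi=UE$ and $\eta$ is $E'$ times the first target coordinate, then $\xi g_7-\eta\circ g_7=O_3$. Hence $\dim N(g_7)\ge27-21=6$, and the six germs form a basis. This proves (ii) and the last row of the table.
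\end{proof}

\begin{rem}{\rm
The curves $(t,s_i^2t^2,s_i^3t^3)$ are the complex branches of the contour generator of $g_0=(U,V)$ on $X$, with the root $s=0$ giving the singular set of $X$. Their images are three cusps, which make up the apparent contour. The entries of $\omega(\rho)$ are the values of the form $2U\,dV-3V\,dU$ on $\rho$, so they measure the normal displacements of these cusps. The Claim says that, to first order, a perturbation of positive weight is determined up to $\mathcal R(X)$ by the way it moves the apparent contour.
}\end{rem}

\end{document}
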